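# The Exact Capacity Cost of a Large Finite Battery in Energy Harvesting Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading term of the capacity that an energy harvesting transmitter loses by having a finite battery. For the Gaussian channel, and for every discrete memoryless channel at a regular operating point, the capacity with battery size $\bar B$ is $C_\infty-\kappa/\bar B^2+o(\bar B^{-2})$. The energy arrivals are i.i.d. or Markov and are seen causally by the transmitter only. The coefficient $\kappa$ is the value of a Gaussian variational problem, and it depends on the arrivals only through their mean and asymptotic variance. For Gaussian and binary-input channels we evaluate it up to absolute constant factors for all parameters, and for the low-power Gaussian channel we find its closed form. We also disprove the two conjectures of Mao and Hassibi that inputs depending only on the current energy state achieve capacity.

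## I. Introduction

A basic design question for an energy harvesting transmitter is how much capacity a given battery provides. With unlimited storage, Ozel and Ulukus [2] showed that the additive white Gaussian noise (AWGN) channel attains its average-power capacity. For finite storage, Mao and Hassibi [1] gave a general capacity formula and computable bounds for discrete channels. They also conjectured that each input need depend only on the message and the current energy state. For the AWGN channel, [3] and [4] approximate the capacity within an additive constant, and [5] gives geometric bounds for constant arrivals. The noiseless binary channel with a unit battery was reduced to a timing channel in [6], and its capacity is computed by convex optimization in [7].

These works do not identify the leading term of the loss for a large battery. Inverse-square laws are known in simpler problems: noiseless codes with bounded running digital sum [8], power control up to logarithmic factors [9], and the pursuit of a Brownian path within a strip [10]. In those problems no receiver has to decode through energy fluctuations that it cannot see.

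In this work we find the leading term, including its coefficient. Let $P$ and $\sigma^2$ be the mean and the asymptotic variance of the arrivals. For the AWGN channel our results read

$$C(\bar B)=\tfrac12\log(1+P)-\frac{\kappa(P,\sigma^2)+o(1)}{\bar B^2},\qquad \kappa\asymp\frac{P^6}{(1+P)^4}+\frac{\sigma^4}{(1+P)^2}+\frac{\sigma^4}{P+\sigma^2},$$

and $\kappa\sim\pi^2\sigma^4/(8P)$ at low power.

The loss of a code has two main parts. One is the divergence of its output from the optimal output law. The other is the information that the output carries about the input when the message is known. We show that on the time scale $\bar B^2$ both parts have Gaussian limits. For achievability, most slots follow a solution of the limit problem, and a sparse set of control slots absorbs all the errors, using a low-entropy description of them. For the converse, we extract a solution of the limit problem from an arbitrary code.

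Section II describes the models and Section III states the capacity formula. Sections IV and V prove achievability and the converse. Section VI evaluates the coefficient, Section VII disproves the conjectures of [1], and Section VIII concludes. The Appendix proves a tracking lemma.

### A. Notation

Logarithms are natural. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_p$ for the $L^p$ norm. The symbols $\lesssim$ and $\asymp$ hide constant factors, and $o_P(1)$ denotes convergence to zero in probability. The letter $\xi$ always denotes a standard Gaussian vector independent of everything else, and $\mathcal I(X|M)=I(X;X+\xi\,|\,M)$.

## II. System Models

The channel $W$ is memoryless, with cost function $\gamma\ge0$ and $\gamma(0)=0$. It is either a discrete memoryless channel (DMC) with finite alphabets, or the AWGN channel with unit noise variance and $\gamma(x)=x^2$. The inputs obey

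$$\gamma(X_t)\le B_t+E_t,\qquad B_{t+1}=\min\{B_t+E_t-\gamma(X_t),\bar B\}.\tag{1}$$

The input $X_t$ is a function of the message, $B_1$ and $E^t$, where $B_1$ is independent of the arrivals. The receiver has no energy information. The capacity is denoted by $C(\bar B)$.

The arrivals $E_t\in[0,\bar E]$ are stationary with mean $P>0$. They are either i.i.d. or a function of a finite irreducible aperiodic Markov chain. Put $\sigma^2=\lim_m \operatorname{Var}(E_1+\dots+E_m)/m$. We use two standard facts.

- **(A1)** For every $p$, $\|\sum_{i=t+1}^{t+m}(E_i-P)\|_p\lesssim_p\sqrt m$.
- **(A2)** Given $E^t$, this sum divided by $\sqrt m$ converges in law to $\mathcal N(0,\sigma^2)$, uniformly in $t$ and $E^t$. A randomized quantile transform therefore couples it to an $\mathcal N(0,\sigma^2)$ variable independent of the past, with error tending to zero in every $L^p$.

**Remark II.1.** This is scenario 2 of [1]. Under (1), scenario 1 has the same capacity, because the energy states $B_t+E_t$ reveal all arrivals after the first. If arrivals must be stored before use, the scenario 2 capacity lies between $C(\bar B-\bar E)$ and $C(\bar B)$, so it has the same expansion.

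### A. Regular Channels

Let $p^*$ maximize $I(X;Y)$ subject to $\mathbb E\gamma(X)\le P$. Denote the maximum by $C_\infty$ and the output law by $Q$, and put $\Delta(\bar B)=C_\infty-C(\bar B)$.

**Definition II.1.** A DMC is *regular at $P$* if $p^*$ is unique, $\gamma$ is not constant on its support, and for some $\lambda>0$ the function

$$\omega(x)=C_\infty+\lambda(\gamma(x)-P)-D(W_x\|Q)$$

vanishes on the support of $p^*$ and is positive elsewhere.

These are the Kuhn–Tucker conditions in nondegenerate form. They hold, for example, for every binary-input channel with distinct rows and every noiseless channel, whenever $C_\infty$ is below the unconstrained capacity. For the AWGN channel, $\omega\equiv0$ with $\lambda=1/(2+2P)$. From now on $W$ is a regular DMC or the AWGN channel.

For a DMC, let $(X,Y)\sim p^*W$ and $d=|\operatorname{supp}p^*|-1$. The singular value decomposition gives an orthonormal basis $\phi=(\phi_1,\dots,\phi_d)$ of the centered functions of $X$, and functions $\chi=(\chi_1,\dots,\chi_d)$ of $Y$, such that

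$$\mathbb E[\phi(X)|Y]=R\chi(Y),\qquad \mathbb E[\chi(Y)|X]=R\phi(X),\qquad \gamma(X)-P=\langle c,\phi(X)\rangle.\tag{2}$$

Here $c\ne0$, and $R=\operatorname{diag}(\rho_1,\dots,\rho_d)$ contains the canonical correlations. The $\chi_i$ with $\rho_i>0$ are centered and orthonormal, and the others are set to zero. We set $\phi=0$ off the support of $p^*$.

For the AWGN channel, (2) holds with $d=1$ and

$$\phi(x)=\frac{x^2-P}{\sqrt2P},\qquad \chi(y)=\frac{y^2-1-P}{\sqrt2(1+P)},\qquad \rho=\frac P{1+P},\qquad c=\sqrt2P.$$

Regularity has two consequences. First, the map $z\mapsto(Rz,\langle c,z\rangle)$ is injective: for $z$ in its kernel, $p^*(1+t\langle z,\phi\rangle)$ is optimal for small $t$. Second, the rows $W_x$ on the support of $p^*$ are distinct: equal rows would have equal costs, and mass could be moved between them.

### B. The Gaussian Limit Problem

In the limit, energy is measured in units of $\bar B$ and time in units of $\bar B^2$.

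**Definition II.2.** Let $h>0$, and let $G_1,\dots,G_K$ be i.i.d. $\mathcal N(0,\sigma^2h)$. An *$(h,K)$-plan* consists of a random element $M$ independent of $G^K$, a level $b_0=b_0(M)$, and vectors $Z_k=Z_k(M,G^k)\in\mathbb R^d$, such that

$$b_k=b_0+\sum_{j\le k}\big(G_j-\langle c,Z_j\rangle\big)\in[0,1],\qquad 0\le k\le K.$$

Its cost is $\mathcal D(Z)+\Lambda(Z|M)$, where $Z=(Z_1,\dots,Z_K)$ and

$$\mathcal D(Z)=D\Big(\operatorname{law}\big(RZ+\sqrt{h(I-R^2)}\,\xi\big)\,\Big\|\,\mathcal N(0,hI)\Big),$$

$$\Lambda(Z|M)=\begin{cases}H(Z|M)&\text{for a DMC},\\ \mathcal I\big(\sqrt{P/(2h)}\,Z\,\big|\,M\big)&\text{for the AWGN channel}.\end{cases}$$

The matrix $R$ acts on each $Z_k$, and $H$ is Shannon entropy. Let $J(h,K)$ be the infimum of the cost, and define

$$\kappa=\sup_{h,K}\frac{J(h,K)}{hK}.$$

## III. Capacity Formula

**Theorem III.1.** For a regular DMC or the AWGN channel, with $K_h=\lceil h^{-3}\rceil$,

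$$\lim_{\bar B\to\infty}\bar B^2\big(C_\infty-C(\bar B)\big)=\kappa=\lim_{h\to0}\frac{J(h,K_h)}{hK_h}.$$

The constant $\kappa$ is finite, and it is positive whenever $\sigma>0$.

Thus two energy sources with the same $P$ and $\sigma^2$ give the same capacity up to $o(\bar B^{-2})$. A DMC enters the coefficient only through $R$ and $c$.

The equalities follow from Propositions IV.1 and V.1. Finiteness is proved in Section IV and positivity in Section VI. Both directions use the next two lemmas. The first is a form of the standard output-divergence identity; compare [12].

**Lemma III.1.** If $V-X^N-Y^N$ is a Markov chain and the mean cost is finite, then

$$NC_\infty-I(V;Y^N)=D(P_{Y^N}\|Q^N)+I(X^N;Y^N|V)+\sum_t\mathbb E\big[\omega(X_t)+\lambda(P-\gamma(X_t))\big].$$

*Proof.* We have $I(V;Y^N)=I(X^N;Y^N)-I(X^N;Y^N|V)$ and $I(X^N;Y^N)=\sum_t\mathbb E D(W_{X_t}\|Q)-D(P_{Y^N}\|Q^N)$. Substitute the definition of $\omega$. ∎

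**Lemma III.2.** For square-integrable random vectors:

1. $\mathcal I(\psi(X)|M)\le\mathcal I(X|M)$ for every 1-Lipschitz map $\psi$.
2. $\big|\sqrt{\mathcal I(X|M)}-\sqrt{\mathcal I(X'|M)}\big|\le\sqrt{\mathbb E|X-X'|^2/2}$.

*Proof.* Part 1 is the entropic Kneser–Poulsen theorem of Aishwarya and Li [11, Theorem 1.7], applied conditionally on $M$.

For part 2, which is related to the continuity bounds of [14], write $X+\xi$ as the sum of $X'+\sqrt{1-t}\,\xi_1$ and $X-X'+\sqrt t\,\xi_2$. Reveal both summands, and use concavity of mutual information in the signal-to-noise ratio [13]. This gives

$$\mathcal I(X|M)\le\frac{\mathcal I(X'|M)}{1-t}+\frac{\mathbb E|X-X'|^2}{2t}.$$

Optimize over $t\in(0,1)$, and then exchange $X$ and $X'$. ∎

## IV. Achievable Rates

### A. Tracking and Repair

The first lemma provides a causal approximation of a diffusive path that is uniformly accurate, slowly varying and cheap to describe. It is proved in the Appendix.

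**Lemma IV.1.** Let $r\ge4s>0$. There is a deterministic causal map from real sequences $S$ to real sequences $A$, with $A(0)=0$ and $|S(t)-S(0)-A(t)|\le r$ for all $t$, that has the following property. If

$$\|S(t+m)-S(t)\|_{24}\le s\sqrt m\qquad\text{for all }t\ge0,\ m\le r^2/s^2,$$

then, with absolute constants,

$$\|A(t)-A(t-1)\|_6\lesssim s^2/r,\qquad H(A(1),\dots,A(N))\lesssim Ns^2/r^2+1.$$

The second lemma removes rare violations of (1). Put $\gamma_0=\max\gamma$ for a DMC and $\gamma_0=0$ for the AWGN channel.

**Lemma IV.2.** Let $V$ be independent of the arrivals. Let $\tilde X_t\in\operatorname{supp}p^*$ be a function of $V$, $E^t$ and further independent randomness, and let $\tilde Y_t$ be its output. Suppose that, for some random variables $d_t$ and an interval $\mathcal J$ of length $\bar B-\gamma_0$, the sums $\Gamma_t=\sum_{i\le t}(E_i-\gamma(\tilde X_i)-d_i)$ satisfy

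$$\limsup_N\frac1N\sum_{t\le N}\mathbb E\big[|d_t|+\operatorname{dist}(\Gamma_t,\mathcal J)\big]\le\eta\le1.$$

Then

$$\Delta(\bar B)\le\liminf_N\frac1N\Big[D(P_{\tilde Y^N}\|Q^N)+I(\tilde X^N;\tilde Y^N|V)\Big]+O(\sqrt\eta).$$

*Proof.* Project $\Gamma_t$ onto $\mathcal J$ and absorb the changes into the $d_t$, which at most doubles $\eta$. After a translation we have $\beta_t\in[\gamma_0,\bar B]$ for $t\ge1$, with

$$\beta_t=\beta_{t-1}+E_t-\gamma(\tilde X_t)-d_t.$$

In particular, the long-run mean cost of $\tilde X$ is $P+O(\eta)$.

Start with an empty battery and send $\tilde X_t$ whenever it is affordable. Otherwise send $0$ on a DMC, or reduce the amplitude to use exactly the available energy on the AWGN channel. Let $u_t=\gamma(\tilde X_t)-\gamma(X_t)\ge0$. Whenever $u_t>0$ we have $B_{t+1}\le\gamma_0\le\beta_t$. Hence in all cases

$$(\beta_t-B_{t+1})^+\le(\beta_{t-1}-B_t)^++|d_t|-u_t,$$

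and so $\sum_{t\le N}\mathbb Eu_t\le2\eta N+o(N)$.

On a DMC, an expected fraction $O(\eta)$ of the letters is changed, and we bound $H(\tilde Y^N|Y^N)$ by Fano's inequality. On the AWGN channel, $(X_t-\tilde X_t)^2\le u_t$, and we apply Lemma III.2 to both terms of $I(V;Y^N)=\mathcal I(X^N)-\mathcal I(X^N|V)$. In either case,

$$I(V;Y^N)\ge I(V;\tilde Y^N)-O(N\sqrt\eta)-o(N).$$

Adjoin the further randomness to $V$, which cannot decrease $I(V;Y^N)$. The rate $I(V;Y^N)/N$ is then achievable, as in [1, Theorem V.2]. Draw $V$ independently for consecutive blocks of length $N$, treat the battery as empty at the start of each block, and decode by thresholding the sum of the block information densities. For the true codeword this sum obeys the ergodic theorem. For any other codeword its exponential has mean at most one.

Lemma III.1, applied to $\tilde X$, completes the proof. ∎

### B. The Coding Scheme

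**Proposition IV.1.** $\displaystyle\limsup_{\bar B\to\infty}\bar B^2\Delta(\bar B)\le\liminf_{h\to0}\frac{J(h,K_h)}{hK_h}$, and the left side is finite.

*Proof.* Fix $\varepsilon\in(0,1)$, then a positive integer $\ell$, then a small $h$. Put $K=K_h$, define $B$ by $\bar B=(1+6\varepsilon)B+\gamma_0$, and let $B\to\infty$ with the other parameters fixed. Take a plan of finite cost at most $J(h,K)+1$. Finiteness of $\mathcal D(Z)$ and injectivity of $z\mapsto(Rz,\langle c,z\rangle)$ give $\mathbb E|Z|^2<\infty$.

*Step 1: Preparing the plan.* Add steps $0$ and $K+1$, with fresh Gaussians $G_0,G_{K+1}$ and levels $b_{-1}=b_{K+1}=0$. In these two steps take $Z_k$ parallel to $c$, with $\langle c,Z_k\rangle$ equal to $G_k+b_{k-1}-b_k$ rounded to a multiple of $h^4$. This raises $\Lambda$ by $O(1/h)$.

Next put $Z'=\sqrt{1-h^8}\,Z+h^4\sqrt h\,\xi$. On the original steps this does not increase $\mathcal D$, by data processing. By the chain rule and convexity, the two added steps contribute $O(1/h)$ to $\mathcal D(Z')$.

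Let $Z^\circ\sim\mathcal N(0,hI)$ and $T^\circ=RZ^\circ+\sqrt{h(I-R^2)}\,\xi$. The vector $Z'$ has a density $f$ relative to the law of $Z^\circ$. With $\Psi(u)=u\log u$,

$$\mathbb E\Psi(f(Z^\circ))<\infty,\qquad \mathcal D(Z')=\mathbb E\Psi\big(\mathbb E[f(Z^\circ)|T^\circ]\big).$$

Choose orthonormal coordinates in $\mathbb R^d$ with first axis parallel to $c$. Cut each axis at the points of $2^{-n}\mathbb Z\cap[-n,n]$, obtaining finitely many cells. Define $\hat Z_k$ by sampling $\mathcal N(0,hI)$ conditioned on the cell of $Z'_k$, independently for each $k$.

The density $f_n$ of $\hat Z$ is the conditional expectation of $f$ given the cells, so $f_n\to f$ in $L^1$. By Jensen's inequality, the variables $\Psi(\mathbb E[f_n(Z^\circ)|T^\circ])$ are uniformly integrable. Thus $\mathcal D(\hat Z)\to\mathcal D(Z')$. Since $\langle c,Z'_k\rangle$ has Gaussian tails, we can fix $n$ such that

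$$\mathcal D(\hat Z)\le\mathcal D(Z')+1,\qquad\|\langle c,\hat Z_k-Z_k\rangle\|_{24}\lesssim h^4.\tag{3}$$

*Step 2: Planned slots.* A *frame* consists of $\ell$ planned slots and one control slot. A *block* consists of $L/\ell$ frames, where $L$ is a multiple of $\ell$ and $L/B^2\to h$. Each block carries one step of the extended plan. We run independent copies of the plan consecutively and number the blocks $k=1,2,\dots$.

Put $\alpha=\sqrt{\ell/(\ell+1)}$. Let $G_k^B$ be $\alpha/B$ times the sum of $E_t-P$ over block $k-1$. By (A2), the encoder can causally generate i.i.d. variables $G_k\sim\mathcal N(0,\sigma^2h)$ with $\|G_k-G^B_k\|_{24}\to0$ uniformly in $k$. For $k=1$ it draws $G_1^B=G_1$ independently. It feeds the $G_k$ to the plan.

In the planned slots of block $k$, the encoder sends a word drawn from $(p^*)^L$ conditioned on

$$Z^B_k=B^{-1}\sum_t\phi(\tilde X_t)$$

lying in the cell of $Z'_k$. On the AWGN channel, the direction of this word is uniform and is drawn independently of the cell. All randomness except the arrivals and the randomization used to generate the $G_k$ is placed in $V$.

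We claim that the planned inputs $\mathbf X$ and outputs $\mathbf Y$ of one copy satisfy, for large $B$,

$$D(P_{\mathbf Y}\|Q^{(K+2)L})+I(\mathbf X;\mathbf Y|V)\le(1+h)J(h,K)+O(1/h).\tag{4}$$

Relative to i.i.d. $p^*$ letters, $\mathbf X$ has density $f^B(Z^B)$, where $f^B$ is constant on products of cells and converges to $f_n$. The output density is therefore $\mathbb E[f^B(Z^B)|\mathbf Y]$, computed under i.i.d. $p^*W$. Put $T^B_k=B^{-1}\sum_t\chi(\tilde Y_t)$. Under that law, (2) and Lindeberg's theorem show that $Z^B-RT^B$ is asymptotically $\mathcal N(0,h(I-R^2))$ conditionally on $\mathbf Y$. Also $RT^B$ converges in law to $RT^\circ$.

It follows that the output density converges in law to $\mathbb E[f_n(Z^\circ)|T^\circ]$. This is immediate for a bounded Lipschitz function in place of $f^B$ and $f_n$, and it extends to them by $L^1$ approximation. The densities are bounded, so the divergence in (4) tends to $\mathcal D(\hat Z)$.

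On a DMC, $\mathbf X$ is a function of $(V,Z)$, so $I(\mathbf X;\mathbf Y|V)\le H(Z|M)$. On the AWGN channel the directions are known from $V$, so the information is $\mathcal I\big((|\mathbf X_k|-\sqrt{LP})_k\,\big|\,V\big)$. By (3), this vector is within $O(h^2)$ of $\sqrt{P/(2h)}\,Z$ in $L^2$. Lemma III.2 now gives (4).

*Step 3: Energy balance of the planned slots.* Let $\mathcal E(j)$ be the sum of $E_t-P$ over the first $j$ frames. Let $\Pi(j)$ be the sum of $\gamma(\tilde X_t)-P$ over their planned slots. Define the mismatch of block $k$ by

$$\mu_k=G_k^B+b_{k-1}-b_k-\langle c,Z^B_k\rangle.$$

By (3), $\|\mu_k\|_{24}\lesssim h^4$ for large $B$. Let $\mu(j)$ interpolate the partial sums of the $\mu_k$ linearly within blocks, and put

$$\mathcal B(j)=BG_1^B+\alpha\mathcal E(j)-\Pi(j)-B\mu(j).$$

When a fraction $\theta$ of block $k$ has elapsed,

$$\mathcal B=B\big((1-\theta)b_{k-1}+\theta b_k\big)+(1-\theta)BG^B_k+\alpha\mathcal E'-\Pi'.\tag{5}$$

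Here $\mathcal E'$ is the increment of $\mathcal E$ since the block began. The term $\Pi'$ is the planned cost spent so far in the block, minus $\theta$ times the block's total planned cost.

The letters of a word are exchangeable, and their costs have bounded moments. Condition on the multiset of letters and compare sampling with and without replacement [15, Theorem 4]. This shows that an increment of $\Pi'$ over $m$ letters has $L^p$ norm $O_p(\sqrt m)$. With (A1) and (5), we obtain for every $p$

$$\|\operatorname{dist}(\mathcal B(j),[0,B])\|_p\lesssim_p\sqrt h\,B,\qquad\|\mathcal B(j+m)-\mathcal B(j)\|_p\lesssim_p\sqrt{\ell m/h}.$$

Let $S_1(j)$ be $\mathcal B(j)$ minus its projection onto $[-\varepsilon B,(1+\varepsilon)B]$. This is a 1-Lipschitz function of $\mathcal B(j)$, and it is nonzero with probability $O((\sqrt h/\varepsilon)^{96})$. By Hölder's inequality,

$$\|S_1(j+m)-S_1(j)\|_{24}\lesssim\varepsilon^{-2}\sqrt{\ell hm}.$$

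Also $\|B\mu(j+m)-B\mu(j)\|_{24}\lesssim\ell h^3m/B$. For small $h$, both norms are at most $\sqrt m$ whenever $m\le B^2$.

*Step 4: Control slots.* Choose two letters in $\operatorname{supp}p^*$ with costs on opposite sides of $P$. Mixing one of them into $p^*$ gives, for $|a|\le a_*$, a law $p_a$ with mean cost $P+a$. Bounding divergence by chi-square divergence gives $D(p_aW\|Q)\lesssim a^2$. Write $[a]$ for $a$ clipped to $[-a_*,a_*]$.

The control letter of frame $j$ is drawn from $p_{[a_{j-1}]}$, using fresh randomness in $V$. Here $a_0=0$ and $a_j=A(j)-A(j-1)$, where $A$ is the output of Lemma IV.1 with $r=\varepsilon B$, applied to

$$S(j)=S_1(j)+B\mu(j)+(1-\alpha)\mathcal E(j)-\Theta(j).$$

The process $\Theta(j)$ is the sum of the first $j$ control costs, each centered by its conditional mean. The recursion is well defined because the tracking map is causal.

Whatever the controls are, $\Theta$ is a martingale whose increments have bounded moments. By Burkholder's inequality, (A1) and Step 3, the hypothesis of Lemma IV.1 holds with a constant $s\ge1$ depending only on the channel and the arrivals. Hence $\|a_j\|_6\lesssim1/(\varepsilon B)$, and $A$ has entropy $O((\varepsilon B)^{-2})$ per frame.

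After $j$ frames, the harvested energy minus the intended cost equals

$$(\mathcal B-S_1)(j)+\big(S(j)-S(0)-A(j)\big)+a_j+\Big\{S(0)-BG^B_1+\sum_{i<j}(a_i-[a_i])\Big\}.$$

The sum of the first two terms lies in $[-2\varepsilon B,(1+2\varepsilon)B]$. Take the $d_t$ to be the increments of the term in braces, and note that $\mathbb E|a_i-[a_i]|\lesssim\mathbb Ea_i^6$. Energy changes within a frame have bounded moments of all orders. Thus Lemma IV.2 applies with $\mathcal J=[-3\varepsilon B,(1+3\varepsilon)B]$ and $\eta=O_{\varepsilon,\ell}(B^{-6})$.

*Step 5: The rate.* Apply the chain rule for divergence, taking all planned outputs first and then the control outputs in order. The planned outputs of different copies are independent. By convexity, control slot $j$ adds $O(\mathbb Ea_{j-1}^2)$ to the divergence. The control letters are functions of $(V,A)$, so they add at most the entropy of $A$ to the conditional information. With (4), this gives

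$$\limsup_{\bar B\to\infty}\bar B^2\Delta(\bar B)\le(1+6\varepsilon)^2\left[(1+h)\frac{J(h,K_h)}{hK_h}+O(h)+O\Big(\frac1{\ell\varepsilon^2}\Big)\right].$$

Let $h\to0$ along a sequence attaining the lower limit, then $\ell\to\infty$, then $\varepsilon\to0$.

Finally, using only control slots, with $S=\mathcal E-\Theta$, gives $\Delta(\bar B)=O(\bar B^{-2})$. ∎

## V. Capacity Upper Bound

**Proposition V.1.** For all $h$ and $K$, $\displaystyle\liminf_{\bar B\to\infty}\bar B^2\Delta(\bar B)\ge\frac{J(h,K)}{hK}$.

*Proof.* Fix $\varepsilon>0$, and put $B=(1+\varepsilon)\bar B$ and $L=\lfloor hB^2\rfloor$. We work along a sequence attaining the lower limit and pass to subsequences freely.

*Step 1: A window with small loss.* Let $O_t$ be the energy lost to overflow. Conservation of energy gives $\sum_t(P-\mathbb E\gamma(X_t))\ge\sum_t\mathbb EO_t-\bar B$. Apply Fano's inequality and Lemma III.1 to a long code of rate close to capacity, and cut it into windows of length $KL$.

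Divergence from a product law is superadditive. The conditional information splits by the chain rule, and each term decreases when more of the past is revealed. Hence some window, with inputs $\mathbf X$ and outputs $\mathbf Y$, satisfies

$$D(P_{\mathbf Y}\|Q^{KL})+I(\mathbf X;\mathbf Y|F)+\sum_t\mathbb E[\omega(X_t)+\lambda O_t]\le KL\,\Delta(\bar B)+1/B=O(1).\tag{6}$$

Here $F$ consists of the message, $B_1$, and all arrivals and outputs before the window. In particular, the overflow and the number of letters outside $\operatorname{supp}p^*$ have bounded means.

*Step 2: Extracting a plan.* Split the window into $K$ blocks. Let $b_0,\dots,b_K$ be the battery levels at their boundaries, divided by $B$. Let $G^B_k$, $Z^B_k$ and $T^B_k$ be the sums of $E_t-P$, $\phi(X_t)$ and $\chi(Y_t)$ over block $k$, divided by $B$.

Use the coupling of (A2) in the opposite order. First draw $G_k\sim\mathcal N(0,\sigma^2h)$. Then generate the arrivals of block $k$ from their conditional law, using an independent uniform variable $U_k$. Now $M=(F,U^K)$ is independent of $G^K$, and $b_k$ and $Z_k^B$ are functions of $(M,G^k)$. By Step 1,

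$$\langle c,Z^B_k\rangle=G_k+b_{k-1}-b_k+o_P(1).\tag{7}$$

The sequence $Z^B$ is tight. For the AWGN channel this follows from (7). For a DMC, $T^B$ is tight under $Q^{KL}$, and so also under $P_{\mathbf Y}$, since the divergence is bounded. The difference $T^B-RZ^B$ is tight by (2). Thus $RZ^B$ is tight, and the claim follows from (7) and injectivity.

Assume then that $Z^B$ converges in law to $Z^\infty$. The type of each block tends to $p^*$ on a DMC, and its power tends to $P$ on the AWGN channel. By the central limit theorem conditional on $\mathbf X$, the vector $T^B$ converges in law to $RZ^\infty+\sqrt{h(I-R^2)}\,\xi$ on the coordinates with $\rho_i>0$. The other coordinates do not contribute to $\mathcal D$. Data processing and lower semicontinuity give

$$\liminf D(P_{\mathbf Y}\|Q^{KL})\ge\mathcal D(Z^\infty).\tag{8}$$

In particular $Z^\infty\in L^2$.

Define $Z_k$ by adjusting the component of $Z^B_k$ along $c$ so that (7) holds exactly, and by projecting the orthogonal component onto a ball. If the radius of the ball grows slowly enough with $B$, then $Z-Z^B=o_P(1)$, and $Z\to Z^\infty$ in law with convergence of second moments.

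Fix a small $\eta>0$ and quantize with subtractive dither:

$$Z^q=\eta\big(\operatorname{round}(Z/\eta+U')-U'\big),$$

where $U'$ is independent and uniform on the centered unit cube. The error $Z^q-Z$ is uniform on the centered cube of side $\eta$ and is independent of $Z$ [16]. Since $b_k\in[0,1/(1+\varepsilon)]$, for small $\eta$ the pair $((M,U'),Z^q)$ is an $(h,K)$-plan, after a shift of $b_0$.

*Step 3: The divergence term.* Up to a constant, $\mathcal D$ is the second moment of the output divided by $2h$, minus its differential entropy. The output density for $Z^q$ is the law of $RZ$ convolved with a fixed bounded density. These output densities are uniformly bounded and converge in $L^1$. By Fatou's lemma, the lower limit of their entropies is at least the entropy of the limit. The second moments converge.

Adding independent uniform noise to $Z^\infty$ does not decrease the output entropy, and it adds $O(\eta^2)$ to the second moment. Therefore

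$$\limsup\mathcal D(Z^q)\le\mathcal D(Z^\infty)+O(\eta^2).\tag{9}$$

*Step 4: The information term.* We show that

$$\Lambda(Z^q|M,U')\le I(\mathbf X;\mathbf Y|F)+O(\eta)+o(1).\tag{10}$$

On the AWGN channel, let $\psi(\mathbf X)$ have coordinates $|\mathbf X_k|-\sqrt{LP}$, clipped to $[-n,n]$. This map is 1-Lipschitz, so

$$\mathcal I(\psi(\mathbf X)|M)\le\mathcal I(\mathbf X|M)\le I(\mathbf X;\mathbf Y|F).$$

We have $|\mathbf X_k|-\sqrt{LP}=\sqrt{P/(2h)}\,Z_k+o_P(1)$ and $c|Z_k|\le|G_k|+1$. Hence the $L^2$ distance from $\psi(\mathbf X)$ to $\sqrt{P/(2h)}\,Z$ vanishes as $B\to\infty$ and then $n\to\infty$. Part 2 of Lemma III.2 gives (10).

On a DMC, let $\mathbf X'$ be a sample from the posterior law of $\mathbf X$ given $(F,\mathbf Y)$. Let $\beta<1$ be the largest Bhattacharyya coefficient between distinct rows of $W$. Each of the two conditional information densities, of $\mathbf X$ and of $\mathbf X'$ with $\mathbf Y$, exceeds $t$ with probability at most $(I(\mathbf X;\mathbf Y|F)+1)/t$. When neither exceeds $t$,

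$$\frac{W(\mathbf y|\mathbf x)W(\mathbf y|\mathbf x')}{P(\mathbf y|F)}\le e^t\sqrt{W(\mathbf y|\mathbf x)W(\mathbf y|\mathbf x')}.$$

Summing over $\mathbf y$, the probability that $\mathbf X$ and $\mathbf X'$ select different rows in more than $u$ positions is at most $O(1/t)+e^t\beta^u$. Rows on the support of $p^*$ are distinct, and other letters occur a bounded expected number of times. So the Hamming distance between $\mathbf X$ and $\mathbf X'$ is tight.

Thus $\mathbf X'$ determines $Z$ up to $o_P(1)$. Because of the dither, $(\mathbf X',U')$ determines $Z^q$ with error probability $p\to0$. The integer indices of $Z^q$ have bounded second moment, so their entropy conditional on an error is $O(1+\log(1/p))$. Fano's argument gives $H(Z^q|F,U',\mathbf Y)\to0$. Consequently

$$H(Z^q|M,U')\le H(Z^q|F,U')\le I(\mathbf X;\mathbf Y|F)+o(1),$$

which proves (10).

Combining (6) and (8)–(10),

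$$J(h,K)\le hK(1+\varepsilon)^2\liminf\bar B^2\Delta(\bar B)+O(\eta).$$

Let $\eta\to0$ and then $\varepsilon\to0$. ∎

## VI. Evaluation of the Coefficient

Assume $d=1$, which covers binary-input channels and the AWGN channel, and take $c>0$. Put $v=c^2/\rho^2$ and $\tau^2=v-c^2$. Put $a=0$ for a DMC and $a=4P$ for the AWGN channel, so that $a\le v$. In terms of $\zeta=cZ$,

$$\mathcal D=D\big(\operatorname{law}(\zeta+\tau\sqrt h\,\xi)\,\|\,\mathcal N(0,vhI)\big),\qquad\Lambda=I(\zeta;\zeta+\sqrt{ah}\,\xi\,|\,M).$$

**Theorem VI.1.** With absolute constants, and with $0/0$ read as $0$,

$$\kappa\asymp c^2\rho^4+\frac{\sigma^4}{v}+\frac{\sigma^4}{a+\sigma^2}.$$

The first term pays for confining the codeword's own energy fluctuations. The second pays for following the arrivals. The third pays for the receiver's ignorance of them.

*Proof of the lower bound.* Take $K=1$, so that $|\zeta-G|\le1$. The Gaussian maximum entropy bound gives

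$$\mathcal D\ge\tfrac12(u-1-\log u),\qquad u=\frac{\mathbb E\zeta^2+\tau^2h}{vh}.$$

If $\sigma>0$, take $h=16/\sigma^2$. Then $\mathbb EG\zeta\ge12$ and $9\le\mathbb E\zeta^2\le25$. The squared correlation of $G$ with $\zeta+\sqrt{ah}\,\xi$ is at least $9/(25+ah)$. Since $G$ is Gaussian and independent of $M$, $\Lambda$ is at least half this number. Hence $\kappa\gtrsim\sigma^4/(a+\sigma^2)$. This argument applies to $\zeta=\langle c,Z\rangle$ for any $d$, and it proves the positivity claim in Theorem III.1.

If $\sigma^2\ge4v$, the same choice gives $u\ge9\sigma^2/(16v)>2$, so $\kappa\gtrsim\sigma^4/v$. Otherwise $\sigma^4/v\le5\sigma^4/(a+\sigma^2)$.

If $\sigma^2\le c^2/8$, take $h=8/c^2$. Then $\mathbb E\zeta^2\le4$ and $u\le1-\rho^2/2$, so $\kappa\gtrsim c^2\rho^4$. Otherwise $c^2\rho^4\le64\sigma^4/v$. ∎

For upper bounds we use two standard facts.

- **(B1)** If $dY=u_t\,dt+\sqrt v\,d\mathsf W$, with $\mathsf W$ a Brownian motion and $u$ adapted, then the divergence of the law of $Y$ from that of $\sqrt v\,\mathsf W$ is at most $\mathbb E\int u_t^2\,dt/(2v)$ [17].
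- **(B2)** The diffusion with variance rate $\nu$ and drift $-(\nu\pi/w)\tan(\pi x/w)$ stays in $(-w/2,w/2)$. Under its stationary density $(2/w)\cos^2(\pi x/w)$, the drift has mean zero and mean square $\pi^2\nu^2/w^2$. See [10, Section 5].

*Proof of the upper bound.* By Theorem III.1 it suffices to treat small $h$, with $K=K_h$ and $T=hK\to\infty$. Apply Lemma IV.1 to the partial sums of the $G_k$, with $r=1/4$ and $s\asymp\sigma\sqrt h$. If $\sigma=0$, take $A=0$. Let $M$ be an independent continuous path $\beta$ in $[-1/4,1/4]$, and set

$$\zeta_k=A(k)-A(k-1)+\beta(kh)-\beta((k-1)h),\qquad b_0=\tfrac12-\beta(0).$$

This is a plan. The entropy and variance bounds on $A$ give $\Lambda\lesssim T\sigma^4/(a+\sigma^2)+1$. The linear interpolation of $A$ on $[0,T]$ satisfies $\mathbb E\int\dot A^2\lesssim T\sigma^4$.

If $\rho>1/2$, let $\beta$ be the stationary diffusion (B2) with $\nu=c^2$ and $w=1/2$. By (B1), $\mathcal D\lesssim T(c^4+\sigma^4)/v$, and $c^4/v\le4c^2\rho^4$.

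If $\rho\le1/2$, let $\beta$ be a concatenation of independent Brownian bridges with variance rate $c^2$ and duration $c^{-2}$, each conditioned to stay in $[-1/4,1/4]$. After rescaling, one piece of $\beta+\tau\mathsf W$ is $\rho\beta_0+\sqrt{1-\rho^2}\,\mathsf W$ on $[0,1]$, where $\beta_0$ is a standard bridge conditioned on a fixed event. Let $f_\rho$ be its density relative to Wiener measure.

Without the conditioning, $f_{1/2}$ would be at most $\sqrt{4/3}$, because only the variance of the endpoint changes. So $f_{1/2}$ is bounded by an absolute constant. It is also even, so its first Hermite component vanishes. By Mehler's formula, passing from $f_{1/2}$ to $f_\rho$ multiplies the $n$th Hermite component by $(2\rho)^n$. Hence $\|f_\rho-1\|_2^2\lesssim\rho^4$.

Let $\nu_2$, $\nu_1$ and $\nu_0$ be the laws of $A+\beta+\tau\mathsf W$, $\beta+\tau\mathsf W$ and $\sqrt v\,\mathsf W$. The variational formula for divergence, followed by (B1) and $\tau^2\ge3v/4$, gives

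$$\mathcal D\le D(\nu_2\|\nu_0)\le2D(\nu_2\|\nu_1)+\log\int\Big(\frac{d\nu_1}{d\nu_0}\Big)^2d\nu_0\lesssim\frac{T\sigma^4}{v}+(c^2T+1)\rho^4.$$

Divide by $T$ and let $h\to0$. ∎

**Theorem VI.2.** For the AWGN channel, as $P\to0$ with $\sigma/P>0$ fixed, $\kappa\sim\pi^2\sigma^4/(8P)$.

*Proof.* For the upper bound, let the $G_k$ be increments of a Brownian motion with variance rate $\sigma^2$. Let it drive the stationary diffusion (B2) of width $w<1$, and let $A$ be minus the integral of the drift. Let $\beta$ be an independent stationary diffusion (B2) with rate $c^2$ and width $1-w$. Put $\beta$, the initial point and the Brownian bridges between grid times in $M$. The increments of $A+\beta$ form a plan, so

$$\kappa\le\frac{\pi^2\sigma^4}{w^2}\Big(\frac1{8P}+\frac1{2v}\Big)+\frac{\pi^2c^4}{2v(1-w)^2}=\frac{\pi^2\sigma^4}{8Pw^2}+O_w(P^4).$$

Let $P\to0$ and then $w\to1$.

For the lower bound, fix $h_0$ and $K$, and put $T_0=h_0K$ and $h=h_0/\sigma^2$. The admissible $\zeta$ then do not depend on $P$. Condition on $M$ and let $\tilde\zeta$ be $\zeta$ minus its mean. With $s=\sigma^2/(4Ph_0)\to0$,

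$$\mathcal I(\sqrt s\,\zeta)=\tfrac s2\,\mathbb E|\tilde\zeta|^2-D\big(\operatorname{law}(\sqrt s\,\tilde\zeta+\xi)\,\|\,\mathcal N(0,I)\big).$$

The last term is at most $\mathbb Ee^{s\langle\tilde\zeta,\tilde\zeta'\rangle}-1$, where $\tilde\zeta'$ is an independent copy. This is $O(s^2)$ uniformly over plans, because $|\tilde\zeta_k|\le|G_k|+2$. Hence

$$\liminf_{P\to0}\frac{8P\kappa}{\sigma^4}\ge\frac{V_*}{h_0T_0},$$

where $V_*$ is the infimum of $\mathbb E|\tilde\zeta|^2$ over plans with trivial $M$.

Now fix $T_0$ and let $h_0\to0$. We may restrict attention to plans with $\mathbb E|\tilde\zeta|^2=O(h_0)$. Consider the walk with increments $G_k-\tilde\zeta_{k-1}$, where $\tilde\zeta_0=0$. Its divergence from the Gaussian walk is at most $\mathbb E|\tilde\zeta|^2/(2h_0)$. Its $k$th position is $b_k+\tilde\zeta_k$ plus a deterministic number. So, with probability tending to one, it stays within $1/2+\varepsilon$ of a deterministic path.

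By Anderson's inequality [18], translating a symmetric convex set cannot increase its centered Gaussian measure. Together with the classical exit estimate for Brownian motion, this bounds the limiting probability of the same event for the Gaussian walk by $2\exp\big(-\pi^2T_0/(2(1+2\varepsilon)^2)\big)$. Data processing gives

$$\liminf_{h_0\to0}\frac{V_*}{2h_0}\ge\frac{\pi^2T_0}{2(1+2\varepsilon)^2}-\log4.$$

Let $T_0\to\infty$ and $\varepsilon\to0$. ∎

## VII. Inputs That Depend Only on the Current Energy State

The encoder of Section IV remembers past energy states. Conjectures IV.1 and IV.2 of [1] assert that such memory is unnecessary. They state that the capacity $C$ equals the capacity $C'$ of codes in which $X_t$ is a time-dependent function of the message and the current energy state. This fails for the simplest channel with a battery.

**Theorem VII.1.** Consider the noiseless binary channel with $\gamma(x)=x$, i.i.d. Bernoulli($q$) arrivals, and an initially empty unit battery in which energy is stored before use:

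$$X_t\le S_t=\min\{B_t+E_t,1\},\qquad B_{t+1}=S_t-X_t.$$

For all sufficiently small $q$, we have $C'<C$ in both scenarios of [1].

*Proof.* Put $\nu=-\log(1-q)$. Define a large real number $g$ and a small number $\delta$ by

$$\delta=g\nu=\frac{2}{\log g-1}.$$

*Lower bound on $C$.* We use the modulo code of [6]. After each $1$, wait for energy, and then wait until the time since that $1$ is congruent to the next message symbol modulo $\lfloor g\rfloor$. This uses only the history of the states, and it gives

$$C\ge\frac{\log\lfloor g\rfloor}{1/q+(\lfloor g\rfloor-1)/2}\ge\frac2g-O(g^{-2}).\tag{11}$$

*A first test measure.* A codeword counted by $C'$ is a fixed set $\mathcal A\subseteq\{1,\dots,N\}$ of attempt times, at which $X_t=S_t$. All other inputs are $0$. Write $P_{\mathcal A}$ for its output law. For any law $Q'$, the mutual information of a code is at most $\max_{\mathcal A}D(P_{\mathcal A}\|Q')$.

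Every attempt leaves the battery empty. So the outputs at the attempts are independent Bernoulli variables with means $p_i=1-e^{-x_i}$, where $x_i$ is $\nu$ times the gap before attempt $i$.

Let $Q_0$ be the i.i.d. Bernoulli($q$) law. Use $(1-q)/q\le1/\nu$ and $\log(1/\nu)=2/\delta+1-\log\delta$. For $\delta\le1$ this gives

$$D(P_{\mathcal A}\|Q_0)-\frac{2N}g\le\sum_i\Phi(x_i)-x_{\rm end},$$

where $x_{\rm end}$ is $\nu$ times the time after the last attempt, and

$$\Phi(x)=-\frac2\delta(x-p)+p\Big(1+\log\frac p\delta\Big)+xp,\qquad p=1-e^{-x}.$$

Put $y=x/\delta$. There are three ranges:

- If $y\le10$, then $\Phi(x)/x=1-y+\log y+O(\delta)$ uniformly.
- If $y\ge10$ and $x\le1$, then $\Phi(x)/x\le-2y/3+2+\log y\le-1$.
- If $x\ge1$, then $\Phi(x)/x\le-2/(e\delta)+2+\log(1/\delta)\le-1$ for small $\delta$.

Fix an integer $k\ge10$. Call a gap *regular* if $|y-1|\le1/(20k)$. Call the other gaps, and the time after the last attempt, *irregular*. Let $\Sigma$ be $\nu$ times their total length. Then

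$$D(P_{\mathcal A}\|Q_0)-\frac{2N}g\le c_0\delta N\nu-c_k\Sigma,\tag{12}$$

where $c_0$ is absolute and $c_k>0$ depends only on $k$.

*A periodic test measure.* By (12), good codewords have nearly equal gaps. This leaves a periodic pattern in the output, which a better test measure detects. Put

$$\psi(t)=\cos(2\pi t/g)\,\mathbf 1\{t\le kg\}.$$

Let $Q_1$ be the renewal law in which the distance between successive ones has mass function $q(1-q)^{t-1}e^{\psi(t)/10}/z$. Under the geometric law, $\mathbb E\psi=O_k(\delta^2)$ and $\mathbb E\psi^2\le k\delta$. Hence $\log z\le k\delta/100+O_k(\delta^2)$.

Let $e_i$ be the expectation of $\psi$ at the distance from attempt $i$ to the next output $1$, counting zero if there is none. Then $|e_i|\le k\delta$. The expected number of ones is at most $N\nu$, so

$$D(P_{\mathcal A}\|Q_1)\le D(P_{\mathcal A}\|Q_0)-\frac1{10}\sum_ip_ie_i+N\nu\Big(\frac{k\delta}{100}+O_k(\delta^2)\Big)+O(1).\tag{13}$$

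Call attempt $i$ *good* if its own gap is regular, the following interval of length $kg$ ends by time $N$, and that interval contains irregular time of length at most $g/20$.

For a good attempt, the distance to every attempt in this interval is within $g/10$ of a multiple of $g$. So $\psi\ge\cos(\pi/5)>0.8$ at all these distances. The last of them is at least $(k-2)g$. Thus, for small $\delta$,

$$e_i\ge0.8\big(1-e^{-(k-2)\delta}\big)\ge k\delta/2,\qquad p_i\ge0.8x_i.$$

Each irregular instant lies in the following intervals of attempts whose regular gaps have total length at most $(k+2)g$. By Markov's inequality, the sum of $x_i$ over attempts that are not good is at most $(1+20(k+2))\Sigma+O_k(1)$. Therefore

$$\sum_ip_ie_i\ge0.4k\delta N\nu-O_k(\delta\Sigma)-O_k(1).\tag{14}$$

Combining (12)–(14), uniformly in $\mathcal A$,

$$D(P_{\mathcal A}\|Q_1)-\frac{2N}g\le\big(c_0-0.03k+O_k(\delta)\big)\delta N\nu-\big(c_k-O_k(\delta)\big)\Sigma+O_k(1).$$

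Choose $k$ with $0.03k\ge c_0+2$, and then take $q$ small. Letting $N\to\infty$ gives $C'\le2/g-\delta^2/g$. Since $g\delta^2\to\infty$, this is strictly smaller than (11). ∎

## VIII. Conclusions

For the AWGN channel and for regular DMCs, a large battery costs $(\kappa+o(1))/\bar B^2$ in capacity, and $\kappa$ depends on the energy source only through its mean and asymptotic variance. When $\kappa>0$, the battery needed to come within $\epsilon$ of the infinite-battery capacity is therefore asymptotic to $\sqrt{\kappa/\epsilon}$. We also showed that memory of past energy states can increase capacity, even for a noiseless channel with i.i.d. arrivals.

The formula for $\kappa$ is variational, and we have not found a closed form for general parameters. Operating points of a DMC that fail Definition II.1 are not covered.

## Appendix: Proof of Lemma IV.1

Subtract $S(0)$, and set $S(t)=0$ for $t\le0$. Choose $n\ge0$ such that $u=s2^{n/2}\in(r/6,r/4]$. For $0\le j\le n$, let $F_j$ be the piecewise linear function with knots

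$$F_j(k2^j)=S((k-1)2^j),\qquad k\in\mathbb Z.$$

Then $S(t)=F_0(t+1)$, and $F_0=F_n+\sum_{j<n}D_j$, where $D_j=F_j-F_{j+1}$. The function $D_j$ is linear between multiples of $2^j$, and

$$D_j(k2^j)=\begin{cases}S((k-1)2^j)-S((k-2)2^j),&k\text{ even},\\[2pt] \tfrac12\big[S((k-1)2^j)-S((k-3)2^j)\big],&k\text{ odd}.\end{cases}$$

Put $r_j=u2^{-(n-j)/4}$. Round the knot values of $D_j$ to multiples of $r_j$, and those of $F_n$ to multiples of $r_n$. Interpolate linearly, and let $A(t)$ be the sum of the rounded functions at $t+1$.

The knots needed at $t+1$ involve $S$ only up to time $t$, so the map is causal and $A(0)=0$. Moreover,

$$|A(t)-S(t)|\le\tfrac12\sum_jr_j<4u\le r.$$

Let $\iota$ be the integer index of a rounded knot of $D_j$, and put $i=n-j$. The unrounded value has $L^{24}$ norm at most $u2^{-i/2}$. Since $|\operatorname{round}(x)|\le2|x|$, we get $\mathbb E\iota^{24}\lesssim2^{-6i}$. As $\iota$ is an integer, the same bound holds for $\mathbb E|\iota|$ and $\mathbb E\iota^6$. The geometric maximum entropy bound gives $H(\iota)\lesssim\sqrt{\mathbb E|\iota|}$. Therefore

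$$\|\iota\|_6\lesssim2^{-i},\qquad H(\iota)\lesssim2^{-3i}.$$

For $F_n$, the differences of consecutive indices have $L^{24}$ norm at most $2$, so they satisfy the same estimates with $i=0$.

The slope at level $j$ thus has $L^6$ norm $O(r_j2^{-j}2^{-i})=O(u2^{-n}2^{-i/4})$. Summing over the levels gives

$$\|A(t)-A(t-1)\|_6\lesssim u2^{-n}=s^2/u\lesssim s^2/r.$$

Level $j$ uses at most $N2^{-j}+3$ knots up to time $N$. Hence

$$H(A(1),\dots,A(N))\lesssim\sum_{i=0}^n(N2^{i-n}+3)2^{-3i}\lesssim Ns^2/r^2+1.\qquad∎$$

## References

[1] W. Mao and B. Hassibi, "Capacity analysis of discrete energy harvesting channels," arXiv:1606.08973.

[2] O. Ozel and S. Ulukus, "Achieving AWGN capacity under stochastic energy harvesting," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[3] Y. Dong, F. Farnia, and A. Özgür, "Near optimal energy control and approximate capacity of energy harvesting communication," arXiv:1405.1156.

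[4] D. Shaviv, P.-M. Nguyen, and A. Özgür, "Capacity of the energy harvesting channel with a finite battery," arXiv:1506.02024.

[5] V. Jog and V. Anantharam, "A geometric analysis of the AWGN channel with a $(\sigma,\rho)$-power constraint," arXiv:1504.05182.

[6] K. Tutuncuoglu, O. Ozel, A. Yener, and S. Ulukus, "The binary energy harvesting channel with a unit-sized battery," arXiv:1408.6504.

[7] E. Shemuel, O. Sabag, and H. H. Permuter, "Capacity of the binary energy harvesting channel," arXiv:2502.07566.

[8] T. M. Chien, "Upper bound on the efficiency of dc-constrained codes," *Bell Syst. Tech. J.*, vol. 49, 1970.

[9] R. Srivastava and C. E. Koksal, "Basic performance limits and tradeoffs in energy-harvesting sensor nodes with finite data and energy storage," *IEEE/ACM Trans. Netw.*, vol. 21, 2013.

[10] M. Lifshits and E. Setterqvist, "Energy of taut strings accompanying Wiener process," arXiv:1405.1651.

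[11] G. Aishwarya and D. Li, "The Kneser–Poulsen phenomena for entropy," arXiv:2409.03664.

[12] Y. Polyanskiy and S. Verdú, "Empirical distribution of good channel codes with nonvanishing error probability," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[13] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[14] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[15] W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.*, vol. 58, 1963.

[16] L. Schuchman, "Dither signals and their effect on quantization noise," *IEEE Trans. Commun. Technol.*, vol. 12, 1964.

[17] J. Lehec, "Representation formula for the entropy and functional inequalities," *Ann. Inst. H. Poincaré Probab. Statist.*, vol. 49, 2013.

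[18] T. W. Anderson, "The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities," *Proc. Amer. Math. Soc.*, vol. 6, 1955.
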